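\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\numberwithin{equation}{section}
\begin{document}

\title[Random stable matchings]{Short proofs for random stable matchings with cyclic and with partially ordered preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $r\ge 3$ sets of $n$ agents, arranged in a cycle, and let each agent rank the next set uniformly at random, independently of the other agents. Pittel proved, by an asymptotic analysis of an $rn$-dimensional integral, that the expected number of weakly stable matchings is at least of order $(n\log n)^{r-1}$. We obtain the much larger bound $(n!)^{r-1}/n^n$ by a counting argument of a few lines, and we show that the expectation is $n^{(r-2+o(1))n}$. We also give short proofs of Pittel's bounds for two-sided matchings whose preferences are random partial orders of dimensions $k_1$ and $k_2$. In that model the expected number of weakly stable matchings turns out to be $e^{O(n)}(\log n)^{(k_1+k_2-2)n}$.
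\end{abstract}
\maketitle

\section{Introduction and main results}
Let each of $n$ men and $n$ women rank the members of the opposite sex. A matching of the men with the women is stable if no man and woman would both rather have each other than their present partners. Gale and Shapley \cite{GalSha} showed that such a matching always exists. Knuth \cite{Knu} asked how many there are on average, when the rankings are uniform and independent, and he expressed the answer as a $2n$-dimensional integral. Pittel \cite{Pit1} deduced from that integral that the average is asymptotic to $e^{-1}n\log n$.

Knuth also asked about markets with more than two sides; for the cyclic version of his question see Ng and Hirschberg \cite{NgH}. Here we have disjoint sets $\mathcal A_1,\dots,\mathcal A_r$ of $n$ agents each, and every agent in $\mathcal A_s$ strictly ranks the agents in $\mathcal A_{s+1}$, with indices taken modulo $r$. A {\it cycle\/} is a tuple $(a_1,\dots,a_r)$ with $a_s\in\mathcal A_s$, and a {\it matching\/} $M$ is a family of $n$ disjoint cycles. We write $M(a)$ for the agent who follows $a$ in its cycle of $M$. A cycle $(a_1,\dots,a_r)$ {\it blocks\/} $M$ if every $a_s$ strictly prefers $a_{s+1}$ to $M(a_s)$. If no cycle blocks $M$, then $M$ is {\it weakly stable}.

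For $r=3$, a weakly stable matching exists whenever $n\le 5$, by successive results of Boros et al.\ \cite{Bor}, Eriksson et al.\ \cite{Eri}, and Pashkovich and Poirrier \cite{Pas}. Lam and Plaxton \cite{Lam} showed that existence fails in general, and Atashbar \cite{Ata} has recently reported a computer-verified counterexample with $n=7$. On the enumerative side, Escamocher and O'Sullivan \cite{Esc} found that there are exponentially many weakly stable matchings when the agents on each side share a common list.

Let $S_{n,r}$ be the number of weakly stable matchings when all $rn$ lists are uniform and independent. The main theorem of Pittel \cite[Theorem 1.1]{Pit} states that, for fixed $r\ge3$,
\begin{equation}\label{pittel}
\E[S_{n,r}]\ge (c_r+o(1))\Bigl(\frac{n\log n}{2}\Bigr)^{r-1},\qquad c_r:=\PP(T_{r-1}\in[1,2]),
\end{equation}
where $T_{r-1}$ is the sum of $r-1$ independent $[0,1]$-uniform variables. His proof, the only one we know of, uses a correlation inequality to bound the probability of stability by an analogue of Knuth's integral. It then estimates this integral by changes of variables, a Gaussian approximation, and limit theorems for random spacings. We prove more, with none of these tools. Throughout, $c$ and $C$ are positive constants that do not depend on $n$ and may change from one occurrence to the next.

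\begin{theorem}\label{cyclic} Let $r\ge3$.

{\bf (i)} For every $n$,
\[
\E[S_{n,r}]\ge \frac{(n!)^{r-1}}{n^n}.
\]
For $n\ge30$ the right side exceeds $(n\log n)^{r-1}$. In particular, \eqref{pittel} holds.

{\bf (ii)} For $n\ge r$,
\[
\E[S_{n,r}]\le \frac{(n!)^{r-1}}{n^n}\,\bigl(C\log^{r-1}n\bigr)^n.
\]
Consequently $\E[S_{n,r}]=n^{(r-2+o(1))n}$.
\end{theorem}

\noindent{\bf Note.} {\bf (1)} Part (i) uses only the fact that an agent who has its first choice belongs to no blocking cycle. This fact is folklore, and is familiar from existence proofs such as those in \cite{Bor,Eri}. Our contribution is to notice that it suffices for \eqref{pittel}. Part (ii) is not needed for \eqref{pittel}; it shows that this simple argument gives the right exponent. {\bf (2)} The abstract of \cite{Pit} describes $(n\log n)^{r-1}$ as the growth rate of $\E[S_{n,r}]$. The theorem proved there claims only a lower bound, and by part (i) the true growth is super-exponential.

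\medskip
The other two theorems of \cite{Pit} concern $n$ men and $n$ women whose preferences are random partial orders in the sense of Winkler \cite{Win}. Man $i$ gives woman $j$ a score $\mathbf X_{i,j}\in[0,1]^{k_1}$, and she gives him a score $\mathbf Y_{j,i}\in[0,1]^{k_2}$. All scores are uniform and independent. An agent finds one candidate {\it better\/} than another, and the latter {\it worse}, if the first score is smaller in every coordinate. Following Irving \cite{Irv} and \cite[Section 3]{Pit}, consider a man and a woman who are not married to each other, and let each compare the other with his or her spouse. The matching is
\begin{itemize}
\item {\it weakly stable\/} if in no such pair both verdicts are ``better'';
\item {\it strongly stable\/} if in no such pair one verdict is ``better'' and the other is ``not worse'';
\item {\it super-stable\/} if in no such pair both verdicts are ``not worse''.
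\end{itemize}
Let $S_{n,w}$, $S_{n,s}$ and $S_{n,\sup}$ count the matchings of these three kinds.

\begin{theorem}\label{weak} For $n\ge2$,
\[
\bigl(c\log^{k_1+k_2-2}n\bigr)^n\le\E[S_{n,w}]\le\bigl(C\log^{k_1+k_2-2}n\bigr)^n.
\]
\end{theorem}

\begin{theorem}\label{strong} {\bf (i)} If $k:=\min(k_1,k_2)\ge2$, then
\[
\E[S_{n,s}]\le n^{-n\left(\frac{k-1}{k+1}-o(1)\right)},\qquad
\E[S_{n,\sup}]\le n^{-n(k-1-o(1))}.
\]
{\bf (ii)} If $\min(k_1,k_2)=1$ and $k:=\max(k_1,k_2)\ge2$, then, with $\zeta(k)=\sum_{\ell\ge1}\ell^{-k}$,
\[
e^{-n}\le\E[S_{n,s}]=\E[S_{n,\sup}]\le\bigl(e^{-1}\zeta(k)+o(1)\bigr)^n.
\]
\end{theorem}

These statements contain Theorems 1.2 and 1.3 of \cite{Pit}. There the exponent of $\log n$ in Theorem \ref{weak} was confined between $\max(k_1,k_2)-1-o(1)$ and $k_1+k_2-1+o(1)$. The bounds in Theorem \ref{strong}(i) are Pittel's. In the setting of Theorem \ref{strong}(ii) his bounds were $[e^2(k-1)!]^{-n}$ and $(\rho_k+o(1))^n$, where
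\begin{equation}\label{rho}
\rho_k:=e^{-1}\int_0^1\frac{e^{z/2}}{z}\cdot\frac{(-\log(1-z))^{k-1}}{(k-1)!}\,dz\le\rho_2<0.83.
\end{equation}
We will see that $e^{-1}\zeta(k)<\rho_k$; note also that $e^{-1}\zeta(k)\le\pi^2/(6e)<0.61$.

\section{Cyclic matchings with strict preferences}

\begin{proof}[Proof of Theorem \ref{cyclic}(i)]
A matching amounts to a free choice of bijections $\mathcal A_1\to\mathcal A_2\to\cdots\to\mathcal A_r$, so there are $(n!)^{r-1}$ matchings. Fix one of them, $M$. With probability $n^{-n}$, every $a\in\mathcal A_1$ ranks $M(a)$ first. In that case $M$ is weakly stable, since a blocking cycle would contain an agent $a\in\mathcal A_1$ who strictly prefers somebody to $M(a)$. Summing over $M$, and then using $r-1\ge2$ and $n!\ge(n/e)^n$, we get
\[
\E[S_{n,r}]\ge\frac{(n!)^{r-1}}{n^n}\ge\Bigl(\frac{n!}{n^{n/2}}\Bigr)^{r-1}\ge\Bigl(\frac{\sqrt n}{e}\Bigr)^{n(r-1)}.
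\]
For $n\ge30$ we have $(\sqrt n/e)^n>2^n>n\log n$. Since $c_r\le1$, the bound \eqref{pittel} follows.
\end{proof}

\noindent{\bf Note.} The proof counts only the instances in which the agents of $\mathcal A_1$ have distinct first choices. These form a fraction $n!/n^n$ of all instances, and each has at least $(n!)^{r-2}$ weakly stable matchings. This explains the condition $r\ge3$. It also shows that the argument does not bear on the conjecture in \cite{Pit} about the {\it typical\/} value of $S_{n,r}$.

\medskip
For the upper bounds, here and in the next section, we need two lemmas. The first splits a dependent family into independent subfamilies and applies convexity. This device goes back to Hoeffding's treatment of $U$-statistics \cite{Hoe}; see also Janson \cite{Jan}.

\begin{lemma}\label{split}
Let $r\ge2$. Attach independent random vectors $V_a$ to the agents, identically distributed within each set $\mathcal A_s$. For a cycle $t=(a_1,\dots,a_r)$ put $Q_t=q(V_{a_1},\dots,V_{a_r})$, where $q$ is a measurable function with values in $[0,1]$. Let $Q$ have the common distribution of the $Q_t$. Then, for any $m\ge1$ matchings $M_1,\dots,M_m$,
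\[
\E\Biggl[\,\prod_{d=1}^m\prod_{t\in M_d}(1-Q_t)\Biggr]\le\bigl(\E[e^{-mQ}]\bigr)^n.
\]
\end{lemma}
\begin{proof}
Put $W_d=\prod_{t\in M_d}(1-Q_t)$. The $n$ factors are independent, because the cycles of $M_d$ are disjoint. So $\E[W_d^m]=(\E[(1-Q)^m])^n\le(\E[e^{-mQ}])^n$. Now take expectations in the arithmetic--geometric mean inequality $W_1\cdots W_m\le m^{-1}\sum_dW_d^m$.
\end{proof}

Let $Z_\ell$ denote a product of $\ell$ independent $[0,1]$-uniform variables. Since $-\log Z_\ell$ is a sum of $\ell$ independent standard exponentials, $Z_\ell$ has density
\[
\phi_\ell(z)=\frac{\log^{\ell-1}(1/z)}{(\ell-1)!},\qquad 0<z<1.
\]
The second lemma is a routine estimate, a version of which appears in \cite{Pit}.

\begin{lemma}\label{laplace}
Given $\ell\ge1$ and $\alpha>0$, there is a constant $C$ such that
\[
\E\bigl[e^{-\lambda Z_\ell^{\alpha}}\bigr]\le C\lambda^{-1/\alpha}(1+\log\lambda)^{\ell-1}\qquad\text{for all }\lambda\ge1.
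\]
\end{lemma}
\begin{proof}
Substitute $z=\lambda^{-1/\alpha}t$ in $\int_0^1e^{-\lambda z^\alpha}\phi_\ell(z)\,dz$. Since
\[
0\le\log(1/z)\le(1+\log\lambda)(\alpha^{-1}+|\log t|),
\]
we may take $C=\int_0^\infty e^{-t^\alpha}(\alpha^{-1}+|\log t|)^{\ell-1}\,dt<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}(ii)]
Fix $M$, and label each $\mathcal A_s$ by the residues modulo $n$ so that $M$ consists of the cycles $(i,\dots,i)$. As in \cite{Pit1,Pit}, generate the lists from independent $[0,1]$-uniform scores: agent $i\in\mathcal A_s$ ranks the agents $j\in\mathcal A_{s+1}$ in increasing order of $X^{(s)}_{i,j}$. Let $V_a$ be the score that $a$ gives to $M(a)$; these are the diagonal scores.

Put $m=\lfloor(n-1)/(r-1)\rfloor\ge n/(2r)$, and consider the matchings
\[
M_d=\bigl\{(i,\,i+d,\,\dots,\,i+(r-1)d):\ i\in\mathbb Z/n\mathbb Z\bigr\},\qquad 1\le d\le m.
\]
Whether a cycle of $M_d$ blocks $M$ is decided by the diagonal scores and by one further score $X^{(s)}_{i,j}$ for each $s$. For that score, $j-i\equiv d$ if $s<r$, and $j-i\equiv-(r-1)d$ if $s=r$. As $0<d\le(r-1)d<n$, the position $(s,i,j)$ is off the diagonal and determines $d$, and hence the cycle.

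Therefore, given the diagonal scores, these $mn$ cycles block $M$ independently, the cycle $(a_1,\dots,a_r)$ doing so with probability $V_{a_1}\cdots V_{a_r}$. By Lemmas \ref{split} and \ref{laplace},
\[
\PP(M\text{ is weakly stable})\le\bigl(\E[e^{-mZ_r}]\bigr)^n\le\Bigl(\frac{C\log^{r-1}n}{n}\Bigr)^n.
\]
Summing over the $(n!)^{r-1}$ matchings gives the upper bound. Together with part (i) and $n!=n^{(1+o(1))n}$, it yields $\E[S_{n,r}]=n^{(r-2+o(1))n}$.
\end{proof}

\section{Two-sided matchings with partially ordered preferences}

Let $n\ge2$ and $K:=k_1+k_2$. By symmetry it suffices to consider the matching $M$ that marries man $i$ to woman $i$ for every $i$. Following \cite{Pit}, we condition on the spouses' scores $\bx_i:=\mathbf X_{i,i}$ and $\by_j:=\mathbf Y_{j,j}$.

If an agent's spouse has score $\bz\in[0,1]^\ell$, then another candidate is better with probability $f(\bz)$, and not worse with probability $g(\bz)$, where
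\[
f(\bz):=\prod_{u=1}^\ell z_u,\qquad g(\bz):=1-\prod_{u=1}^\ell(1-z_u).
\]
Observe that
\begin{equation}\label{fg}
g(\bz)\ge\max_uz_u\ge f(\bz)^{1/\ell}\ge f(\bz)^{1/k},\qquad 1\le k\le\ell.
\end{equation}
For $*\in\{w,s,\sup\}$, let $q_*(\bx_i,\by_j)$ be the conditional probability that man $i$ and woman $j\ne i$ violate the corresponding kind of stability. By the definitions,
\begin{equation}\label{q}
\begin{gathered}
q_w(\bx,\by)=f(\bx)f(\by),\qquad q_{\sup}(\bx,\by)=g(\bx)g(\by),\\
q_s(\bx,\by)\ge\max\{f(\bx)g(\by),\,g(\bx)f(\by)\}\ge\sqrt{q_w(\bx,\by)\,q_{\sup}(\bx,\by)}.
\end{gathered}
\end{equation}
Different pairs use different off-diagonal scores, so they are conditionally independent. Hence
\begin{equation}\label{product}
\E[S_{n,*}]=n!\;\E\Biggl[\,\prod_{i\ne j}\bigl(1-q_*(\bx_i,\by_j)\bigr)\Biggr].
\end{equation}
The pairs $(i,j)$ with $i\ne j$ split into $n-1$ matchings, according to the value of $j-i$ modulo $n$. So Lemma \ref{split}, with $r=2$, gives
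\begin{equation}\label{master}
\E[S_{n,*}]\le n!\,\bigl(\E[e^{-(n-1)Q_*}]\bigr)^n,\qquad Q_*:=q_*(\bx_1,\by_1).
\end{equation}
Now $Q_w$ is distributed as $Z_K$. Applying Lemma \ref{laplace} and $n!\le n^n$, we arrive at

\begin{lemma}\label{alpha}
If $Q_*\ge Q_w^{\alpha}$ for a fixed $\alpha>0$, then
\[
\E[S_{n,*}]\le\bigl(Cn^{1-1/\alpha}\log^{K-1}n\bigr)^n.
\]
\end{lemma}

\noindent{\bf Note.} For weak and strong stability, Pittel \cite{Pit} reached estimates of this shape through the log-convexity of Laplace transforms. He treated super-stability by separate arguments. The inequality \eqref{master} covers all the cases.

\subsection{Super-stable matchings.}
First let $k=\min(k_1,k_2)\ge2$. By \eqref{fg} and \eqref{q} we have $Q_{\sup}\ge Q_w^{1/k}$, and Lemma \ref{alpha} gives
\[
\E[S_{n,\sup}]\le\bigl(Cn^{1-k}\log^{K-1}n\bigr)^n=n^{-n(k-1-o(1))}.
\]

Next let $\min(k_1,k_2)=1$, say $k_2=1$ and $k_1=k\ge2$. The women's orders are then linear, almost surely. With probability $n^{-n}$ every woman ranks her husband first, and in that case $M$ is super-stable. Thus
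\[
\E[S_{n,\sup}]\ge n!/n^n\ge e^{-n}.
\]
For the upper bound, write $Q_{\sup}=GU$, where $U=\by_1$ is $[0,1]$-uniform, and $G=g(\bx_1)$ is independent of $U$ and distributed as $1-Z_k$. Integrating over $U$ first,
\[
(n-1)\,\E\bigl[e^{-(n-1)GU}\bigr]\le\E[1/G]=\sum_{\ell\ge0}\E[Z_k^\ell]=\sum_{\ell\ge0}(\ell+1)^{-k}=\zeta(k).
\]
So, by \eqref{master} and Stirling's formula,
\[
\E[S_{n,\sup}]\le n!\,\Bigl(\frac{\zeta(k)}{n-1}\Bigr)^n=\bigl(e^{-1}\zeta(k)+o(1)\bigr)^n.
\]

\noindent{\bf Note.} Since $G$ has density $\phi_k(1-z)$, the constant in \eqref{rho} is
\[
\rho_k=e^{-1}\E[e^{G/2}/G]>e^{-1}\E[1/G]=e^{-1}\zeta(k).
\]
The numerical claims in \eqref{rho} also follow from this formula. The function $e^{z/2}/z$ decreases on $(0,1]$ and $G$ increases stochastically with $k$, so $\rho_k\le\rho_2$. For $k=2$ we have $\E[G]=\frac34$ and $\E[G^2]=\frac{11}{18}$. As $e^{z/2}\le1+\frac z2+\frac{z^2}8+\frac{z^3}{40}$ on $[0,1]$, we get $\rho_2\le e^{-1}\bigl(\frac{\pi^2}6+\frac12+\frac3{32}+\frac{11}{720}\bigr)<0.83$.

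\subsection{Strongly stable matchings.}
If $\min(k_1,k_2)=1$, then on one side ``not worse'' almost surely means ``better'', and so $S_{n,s}=S_{n,\sup}$. If $k=\min(k_1,k_2)\ge2$, then \eqref{q} and $Q_{\sup}\ge Q_w^{1/k}$ give $Q_s\ge Q_w^{(k+1)/(2k)}$, an inequality obtained in \cite{Pit} by a longer route. By Lemma \ref{alpha},
\[
\E[S_{n,s}]\le\Bigl(Cn^{-\frac{k-1}{k+1}}\log^{K-1}n\Bigr)^n=n^{-n\left(\frac{k-1}{k+1}-o(1)\right)}.
\]
This completes the proof of Theorem \ref{strong}.\qed

\subsection{Weakly stable matchings.}
{\bf (i)} Lower bound. Consider the event that all $2n$ variables $f(\bx_i)$, $f(\by_j)$ are at most $n^{-1/2}$. Since $\phi_\ell$ is non-increasing, $\PP(Z_\ell\le t)\ge t\phi_\ell(t)$ for $0<t<1$. So this event has probability at least
\[
\bigl(n^{-1}\phi_{k_1}(n^{-1/2})\,\phi_{k_2}(n^{-1/2})\bigr)^n=\bigl(cn^{-1}\log^{K-2}n\bigr)^n.
\]
On this event the product in \eqref{product} is at least $(1-1/n)^{n(n-1)}\ge e^{-n}$. Using $n!\ge(n/e)^n$, we obtain $\E[S_{n,w}]\ge(c\log^{K-2}n)^n$.

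\smallskip
{\bf (ii)} Upper bound. Lemma \ref{alpha} with $\alpha=1$ gives $\E[S_{n,w}]\le(C\log^{K-1}n)^n$, which is already the bound in \cite{Pit}. To remove the extra logarithm, put $\sigma=\sum_if(\bx_i)$ and $\tau=\sum_jf(\by_j)$. For $1\le u\le n$, Markov's inequality and Lemma \ref{laplace} give
\[
\PP(\sigma\le u)\le e^n\,\E[e^{-n\sigma/u}]=e^n\bigl(\E[e^{-(n/u)Z_{k_1}}]\bigr)^n\le\Bigl(\frac{Cu\log^{k_1-1}n}{n}\Bigr)^n.
\]
The same bound, with $k_2$ in place of $k_1$, holds for $\tau$, which is independent of $\sigma$. If $\lceil\sigma\rceil=u$ and $\lceil\tau\rceil=v$, then
\[
\sum_{i\ne j}f(\bx_i)f(\by_j)\ge\sigma\tau-n\ge(u-1)(v-1)-n\ge uv-3n,
\]
so the product in \eqref{product} is at most $e^{3n-uv}$. Since $n!\le n^n$, and $t^ne^{-t}\le n^n$ for all $t\ge0$, we conclude that
\[
\E[S_{n,w}]\le n!\sum_{u,v=1}^ne^{3n-uv}\Bigl(\frac{Cuv\log^{K-2}n}{n^2}\Bigr)^n\le n^2\bigl(C\log^{K-2}n\bigr)^n.
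\]
The factor $n^2\le4^n$ is absorbed into $C^n$, and Theorem \ref{weak} is proved.\qed

\end{document}
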